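\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Non-H\"older flow maps for the Euler equations]
{On the loss of H\"older continuity of the 2D Euler flow map: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kelliher's theorem that the flow map of a planar Euler solution in Yudovich's uniqueness class can fail, at every positive time, to be H\"older continuous of any positive exponent. The proof uses one explicit integral and one linear differential inequality. It applies to every Yudovich vorticity that is odd in both variables, is nonnegative in the first quadrant, and tends to infinity at the corner of that quadrant.
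\end{abstract}

\maketitle
\tableofcontents

\section*{Overview}

\noindent For bounded vorticity, the flow map of the 2D Euler equations is H\"older continuous with exponent $e^{-Ct}$ at time $t$ \cite{Y1963}, and an example of Bahouri and Chemin \cite{BC1994} shows that the exponent really can decay exponentially. Yudovich \cite{Y1995} found a class of unbounded vorticities for which the solution is still unique and still has a continuous flow. Writing $\mathbb{Y}$ for the corresponding class of velocities, the main result of Kelliher's paper \cite[Corollary 5.1]{K2011} is the following:

\begin{quote}
\textbf{Kelliher's theorem}: For some initial velocity in $\mathbb{Y}$, the flow map at each time $t>0$ fails to be H\"older continuous of exponent $\alpha$, for every $\alpha>0$.
\end{quote}

The only earlier proof we know is the one in \cite{K2011}. It rescales the estimate of \cite{BC1994} for a square patch and superposes such patches to model a singularity. It then uses the explicit modulus of continuity of the flow to build a time-dependent, square-symmetric minorant of the vorticity. Finally, for a $\log\log$ singularity, it integrates the resulting nonautonomous equation in iterated logarithms.

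Our observation is that one need not know how fast the vorticity blows up, either initially or later. The singularity sits at a stagnation point. So for any level $M$, continuity of the flow gives a disk about that point on which the vorticity stays above $M$ in absolute value up to time $t$. This alone forces the H\"older exponent at time $t$ to be at most $e^{-2Mt/\pi}$, and $M$ is arbitrary. The radius of the disk, the one quantity that is delicate to estimate, enters only as a constant factor.

The symmetry we use, and the idea of following a particle along an axis, come from \cite{BC1994}. Placing a singularity at the stagnation point, and bounding the vorticity from below through the backward flow, come from \cite{K2011}. Our treatment of the Biot--Savart integral is an elementary special case of the kind of computation in the key lemma of Kiselev and \v{S}ver\'ak \cite{KS2014}. The only result we quote in the proof is Yudovich's well-posedness theorem, which is needed to state Kelliher's theorem in the first place.

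We recall Yudovich's theorem in Section~\ref{S:Intro}, bound the velocity on an axis in Section~\ref{S:Static}, and prove a criterion for the loss of H\"older continuity in Section~\ref{S:Evolution}. Kelliher's theorem is Corollary~\ref{C:Main}. Section~\ref{S:Remarks}, on which nothing else depends, shows that the same argument also gives quantitative bounds like those in \cite{K2011}.

\section{Introduction}\label{S:Intro}

\noindent We work in the whole plane, with the Euler equations written for the vorticity $\omega$:
\begin{align}\label{e:Euler}
	\partial_t \omega + v \cdot \nabla \omega = 0, \qquad
	v = K * \omega, \qquad
	\omega(0) = \omega^0,
\end{align}
where $K(x) = (-x_2, x_1)/(2\pi \abs{x}^2)$. We let $B_r$ be the open disk of radius $r$ about the origin and $Q = \{x_1 > 0,\ x_2 > 0\}$ the open first quadrant.

\begin{definition}
Let $\omega^0$ be compactly supported and lie in $L^p(\R^2)$ for all $1 \le p < \infty$. Put
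\begin{align}\label{e:mu}
	\theta(p) = \norm{\omega^0}_{L^p}, \qquad
	\mu(r) = \inf_{p \ge 2} \, p \, \theta(p) \, r^{1 - 2/p}.
\end{align}
We call $\omega^0$ a \textit{Yudovich vorticity} if $\int_0^1 dr/\mu(r) = \infty$. The class $\mathbb{Y}$ consists of the velocities $K * \omega^0$ of such vorticities.
\end{definition}

This is the definition used in \cite{K2011}, with $p = 1/\epsilon$.

\begin{theorem}[Yudovich \cite{Y1995}]\label{T:Yudovich}
Let $\omega^0$ be a Yudovich vorticity. Then \eqref{e:Euler} has exactly one weak solution for $t \ge 0$ such that $\sup_{p \ge 1} \norm{\omega(t)}_{L^p}/\theta(p)$ is locally bounded in $t$. Its velocity is continuous in $(t,x)$ and satisfies
\begin{align}\label{e:vMOC}
	\abs{v(t,x) - v(t,y)} \le C \mu(\abs{x-y}).
\end{align}
For each $x$ there is a unique trajectory $t \mapsto \psi_t(x)$ with
\[
	\partial_t \psi_t(x) = v(t, \psi_t(x)), \qquad \psi_0(x) = x.
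\]
Each $\psi_t$ is a homeomorphism of $\R^2$, both $\psi_t(x)$ and $\psi_t^{-1}(x)$ are continuous in $(t,x)$, and $\omega(t) = \omega^0 \circ \psi_t^{-1}$.
\end{theorem}

For the version in the whole plane see \cite[Section 1]{K2011}. An elementary treatment, which covers the growth $\theta(p) = O(\log p)$ needed for Corollary~\ref{C:Main}, is given by Crippa and Stefani \cite{CS2024}. The continuity of $\psi_t$ and of $\psi_t^{-1}$ comes from \eqref{e:vMOC} and Osgood's lemma, applied forward and backward in time.

\section{Odd--odd vorticity}\label{S:Static}

\noindent We call a vorticity \textit{odd--odd} if it is odd in $x_1$ and odd in $x_2$. Time plays no role in this section.

\begin{lemma}\label{L:Axis}
Let $\omega \in L^1 \cap L^3$ be odd--odd and nonnegative on $Q$, and let $v = K * \omega$. If $\omega \ge M \ge 0$ on $Q \cap B_{2\delta}$ for some $\delta > 0$, then
\begin{align}\label{e:Axis}
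	v_1(a,0) \ge \frac{2M}{\pi} \, a \log \frac{\delta}{a}
	\qquad \text{for all } a > 0.
\end{align}
\end{lemma}

\begin{proof}
We fold the Biot--Savart integral, which converges absolutely, onto $Q$:
\begin{align*}
	v_1(a,0)
	&= \frac{1}{\pi} \int_Q
		\left[ \frac{y_2}{(a-y_1)^2 + y_2^2} - \frac{y_2}{(a+y_1)^2 + y_2^2} \right]
		\omega(y) \, dy \\
	&= \frac{4a}{\pi} \int_Q
		\frac{y_1 y_2 \, \omega(y)}{(a^2 + \abs{y}^2)^2 - 4a^2 y_1^2} \, dy.
\end{align*}
The integrand is nonnegative, so we may restrict to $B_{2\delta}$, replace $\omega$ by $M$, and drop the term $-4a^2y_1^2$. In polar coordinates the angular integral is $1/2$, and
\[
	v_1(a,0)
	\ge \frac{2Ma}{\pi} \int_0^{2\delta} \frac{r^3 \, dr}{(a^2 + r^2)^2}
	= \frac{Ma}{\pi} \left[ \log\Big(1 + \frac{4\delta^2}{a^2}\Big)
		- \frac{4\delta^2}{a^2 + 4\delta^2} \right].
\]
The last bracket is at least $\log(4\delta^2/a^2) - 1 \ge 2\log(\delta/a)$.
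\end{proof}

\section{Evolution of odd--odd vorticity}\label{S:Evolution}

\noindent The persistence of the symmetry is standard; we include the argument.

\begin{lemma}\label{L:Symmetry}
If $\omega^0$ is an odd--odd Yudovich vorticity, then $\omega(t)$ is odd--odd for all $t \ge 0$. Moreover, $\psi_t$ fixes the origin and maps each open half-axis and each open quadrant onto itself.
\end{lemma}

\begin{proof}
Let $R$ be the reflection in either axis. Then $-\omega(t,Rx)$ solves \eqref{e:Euler}, with velocity $Rv(t,Rx)$, and has the same initial data and $L^p$-norms as $\omega$. By uniqueness it equals $\omega$, and $v(t,Rx) = Rv(t,x)$. Uniqueness of trajectories now gives $\psi_t \circ R = R \circ \psi_t$. As $\psi_t$ is injective, $R$ fixes $\psi_t(x)$ if and only if it fixes $x$. So a trajectory either remains on a given axis or never meets it. The last assertion follows, because trajectories are continuous and $\psi_t$ is onto.
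\end{proof}

\begin{theorem}\label{T:Criterion}
Let $\omega^0$ be an odd--odd Yudovich vorticity that is nonnegative on $Q$, and suppose that $\omega^0(x) \to \infty$ as $x \to 0$ in $Q$. Then for all $t > 0$ and $\alpha > 0$,
\[
	\lim_{a \to 0^+} \frac{\abs{\psi_t(a,0) - \psi_t(0,0)}}{a^\alpha} = \infty.
\]
\end{theorem}

\begin{proof}
Fix $t$ and $\alpha$, and choose $M > 0$ so large that $\beta := e^{-2Mt/\pi} < \alpha$. Choose $\rho > 0$ with $\omega^0 \ge M$ on $Q \cap B_\rho$. Since $\psi_s^{-1}(y)$ is continuous in $(s,y)$ and $\psi_s^{-1}(0) = 0$, compactness of $[0,t]$ gives $\delta > 0$ with $\psi_s^{-1}(B_{2\delta}) \subseteq B_\rho$ for all $s$ in $[0,t]$. Also $\psi_s^{-1}(Q) = Q$. Hence $\omega(s) = \omega^0 \circ \psi_s^{-1}$ is nonnegative on $Q$, and
\begin{align}\label{e:Level}
	\omega(s) \ge M \quad \text{on } Q \cap B_{2\delta}, \qquad 0 \le s \le t.
\end{align}

Let $a > 0$. By Lemma~\ref{L:Symmetry}, $\psi_s(a,0) = (X(s),0)$ with $X(s) > 0$. By Lemma~\ref{L:Axis}, the function $u = \log(\delta/X)$ satisfies
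\[
	u'(s) = -\frac{v_1(s,X(s),0)}{X(s)} \le -\frac{2M}{\pi} \, u(s),
	\qquad 0 \le s \le t.
\]
Thus $e^{2Ms/\pi} u(s)$ is nonincreasing, so $u(t) \le \beta u(0)$; that is,
\begin{align}\label{e:Power}
	X(t) \ge \delta^{1-\beta} a^\beta.
\end{align}
Since $\delta$ does not depend on $a$, $\beta < \alpha$, and $\psi_t(0,0) = 0$, the theorem follows.
\end{proof}

\section{Yudovich's $\log\log$ example}\label{S:Example}

\noindent It remains to exhibit one vorticity that satisfies the hypotheses of Theorem~\ref{T:Criterion}. That a $\log\log$ singularity is admissible was noted by Yudovich \cite{Y1995}, and the choice of $p$ below is his. For a similar estimate of the $L^p$-norms see \cite[Lemma 1]{DEL2023}.

\begin{cor}[Kelliher's theorem]\label{C:Main}
Let
\begin{align}\label{e:Example}
	\omega^0(x) = \sgn(x_1 x_2) \log\log(1/\abs{x})
	\quad \text{for } 0 < \abs{x} < 1/e,
\end{align}
with $\omega^0 = 0$ elsewhere. Then $K * \omega^0$ lies in $\mathbb{Y}$, and for no $t > 0$ and $\alpha > 0$ is $\psi_t$ H\"older continuous of exponent $\alpha$ in any neighborhood of the origin.
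\end{cor}

\begin{proof}
By Theorem~\ref{T:Criterion}, we need only check that $\omega^0$ is a Yudovich vorticity. Let $p \ge 2$. For $s > 0$ we have $\log s = \log p + \log(s/p) \le \log p + e^{s/p}$. Taking $s = \log(1/\abs{x})$ gives $\abs{\omega^0(x)} \le \log p + \abs{x}^{-1/p}$ on $B_{1/e}$. This disk has area less than $1$, so
\[
	\theta(p) \le \log p + (2\pi/e)^{1/p} \le 2 + \log p.
\]
For $r \le e^{-2}$, the choice $p = \log(1/r)$ in \eqref{e:mu} yields
\begin{align}\label{e:muExample}
	\mu(r) \le e^2 \, r \log(1/r) \big(2 + \log\log(1/r)\big).
\end{align}
Therefore $\int_0^1 dr/\mu(r) \ge e^{-2} \int_2^\infty dp/\big(p(2 + \log p)\big) = \infty$.
\end{proof}

\section{Remarks}\label{S:Remarks}

\noindent \textbf{Other singularities.} Theorem~\ref{T:Criterion} does not depend on the form of the singularity. It applies to all the iterated-logarithm examples of \cite[Section 5]{K2011}, where the argument is carried through for the first of them. In fact, any unbounded Yudovich vorticity can be rearranged into an example.

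\begin{cor}
For every essentially unbounded Yudovich vorticity $\omega$, there is a Yudovich vorticity with the same $L^p$-norms whose flow is not H\"older continuous of any positive exponent at any positive time.
\end{cor}

\begin{proof}
Let $\omega^*$ be the symmetric decreasing rearrangement of $\abs{\omega}$. It has compact support and the same $L^p$-norms as $\omega$, and it tends to infinity at the origin. Apply Theorem~\ref{T:Criterion} to $\sgn(x_1x_2)\,\omega^*(x)$.
\end{proof}

Thus, within $\mathbb{Y}$, the $L^p$-norms of the vorticity guarantee a H\"older flow exactly when they are bounded in $p$.

\medskip

\noindent \textbf{The bound on the velocity.} Suppose that an odd--odd Yudovich vorticity $\omega^0$ equals $g(\max\{x_1,x_2\})$ on $Q$, with $g \ge 0$ nonincreasing. Let $\Gamma_t$ be a nondecreasing modulus of continuity for $\psi_t^{-1}$. Then $\omega(t,y) \ge g(\Gamma_t(\abs{y}))$ on $Q$. For $0 < \lambda < 1$, Lemma~\ref{L:Axis} with $2\delta = a^\lambda$ gives
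\[
	v_1(t,a,0) \ge \frac{1-\lambda}{\pi} \, g(\Gamma_t(a^\lambda)) \, a \log\frac{1}{a}
	\qquad \text{whenever } a^{1-\lambda} \le \tfrac14.
\]
This recovers the lower bound on the velocity in \cite[Theorem 3.1]{K2011}, with the same constant.

\medskip

\noindent \textbf{A rate.} For his $\log\log$ example, Kelliher bounds the particle's position from below by $\exp(-(\log(1/a))^\gamma)$, with $1-\gamma$ comparable to $\min\{t,1\}$. A bound of the same form results from letting $M$ and $\delta$ depend on $a$ in \eqref{e:Power}.

\begin{prop}
Let $\omega^0$ be given by \eqref{e:Example}. There is $c > 0$ such that, for each $t > 0$ and all sufficiently small $a > 0$,
\[
	\abs{\psi_t(a,0)} \ge \exp\big(-(\log(1/a))^\gamma\big),
	\qquad \gamma = \frac{1}{1 + c\min\{t,1\}}.
\]
\end{prop}

\begin{proof}
Let $X$ be as in the proof of Theorem~\ref{T:Criterion}. It is nondecreasing by Lemma~\ref{L:Axis} with $M = 0$, so we may assume that $t \le 1$.

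Since $v(s,0) = 0$, \eqref{e:vMOC} and \eqref{e:muExample} show that $\ell = 2 + \log\log(1/\abs{x})$ satisfies $\abs{d\ell/ds} \le Ce^2 \ell$ along any trajectory in $B_{e^{-2}} \setminus \{0\}$. So $\ell$ changes there by at most a fixed factor in unit time. In particular, a trajectory that is close enough to the origin at a time $s \le 1$ lies in $B_{e^{-2}}$ throughout $[0,s]$. As $\omega^0 = \ell - 2$ on $Q \cap B_{e^{-2}}$, there are $c_0, r_0 > 0$ with
\[
	\omega(s,y) \ge c_0 \log\log(1/\abs{y})
	\qquad \text{for } y \in Q \cap B_{r_0}, \ 0 \le s \le 1.
\]
For large $L$, then, \eqref{e:Level} holds with $2\delta = e^{-L}$ and $M = c_0 \log L$. Hence \eqref{e:Power} holds with $\beta = L^{-\kappa}$, where $\kappa = 2c_0t/\pi$. Choosing $L = (\log(1/a))^{1/(1+\kappa)}$, we find that
\[
	\log(1/X(t)) \le L + \log 2 + L^{-\kappa} \log(1/a) \le 3L.
\]
With $c = c_0/\pi$ we have $\gamma > 1/(1+\kappa)$, so $3L \le (\log(1/a))^\gamma$ for small $a$.
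\end{proof}

We do not address the question, raised in \cite{K2011}, of whether the modulus of continuity of the flow can be arbitrarily poor, nor the related inverse problems in Part II of that paper.

\end{document}
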